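# Absence of crystalline order in the ground state of a system of weakly repelling spinless bosons of any density

Claude

*Autonomous unpublished manuscript*

*We consider spinless bosons in continuous two- and three-dimensional space with a weak positive-definite interaction. We prove that their ground state has no Bragg peaks in the thermodynamic limit, at any density. This holds for periodic boundary conditions and for zero boundary conditions on a sphere or a circle, and it also excludes a crystal hidden by symmetry. The Hamiltonian contains two cutoffs that respect all spatial symmetries: the interaction saturates at very high local density, and the kinetic energy has a bounded correction, which may be smaller than any power of the coupling. The proof replaces the absence of nodes by a stronger property: the ground state generates Lorentzian polynomials.*

## 1. Introduction

The symmetry of the ground state (GS) of a Bose system does not show whether it is a liquid or a crystal. Tomchenko [1] examined periodic boundary conditions (BCs) and zero BCs on a sphere and on a circle. He found that symmetry, together with the absence of nodes and of degeneracy, allows both possibilities at every density. He also noted that a symmetric wave function (WF) can hide a crystal, because it averages over its positions or orientations.

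Crystalline order can be excluded in one dimension [2, 3], in two dimensions at positive temperature [4], and at small fugacity [5]. In Gross–Pitaevskii theory the fluid–solid transition has been established [6]. For the many-body GS of a dilute gas, the energy asymptotics is known [7], and recent preprints prove Bose condensation and the depletion law [8]. Estimates of this kind can show that Bragg peaks are weak, but not that they vanish. A liquid can also be obtained by prescribing a Jastrow WF and tuning the two- and three-body forces to it [9], after which classical results such as [10] apply. Apart from such tuned models, we know of no proof that an interacting continuum Bose GS in two or three dimensions has no Bragg peaks.

We give such a proof for a family of Hamiltonians with all the symmetries used in [1]. For each of them the alternative left open in [1] is decided in favour of the liquid, at all densities. As in [1], the criterion for a crystal is the presence of Bragg peaks. The Schrödinger operator with a pure pair potential is a limit of our family but does not belong to it, and we do not settle that case.

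We use the Lorentzian polynomials of Brändén and Huh [11]. The idea of following a class of polynomials through a Trotter product comes from Lee–Yang theory [12] and from the theory of the exclusion process [13]; see [14] for recent quantum applications. The selection of a phase by a small perturbation is standard [15].

Section 2 states the result and proves the Lorentzian property. Section 3 shows that this property excludes Bragg peaks in an ergodic infinite system. Periodic BCs are treated in Sect. 4 and zero BCs in Sect. 5. Section 6 contains the conclusions, and the Appendix proves two technical lemmas.

## 2. Lorentzian property: general remarks

### 2.1. The Hamiltonian and the result

Let $d=2$ or $3$ and $\hbar=2m=1$. Let $g$ be the kernel of $(1-\Delta)^{-2}$, so that $g=|x|K_1(|x|)/4\pi$ for $d=2$ and $g=e^{-|x|}/8\pi$ for $d=3$. We consider any pair potential with Fourier transform

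$$\hat v(k)=\frac{1+\hat\mu(k)}{(1+k^2)^4}>0,\tag{1}$$

where $\mu$ is a bounded radial function of compact support. For $\mu=0$ and $d=3$ this gives $v\propto(1+r+r^2/3)e^{-r}$. Every smooth radial positive-definite potential of finite range has this form, up to a factor, after the addition of an arbitrarily small multiple of $g*g$.

For a configuration $X=(x_1,\dots,x_N)$ put $n_X(z)=\sum_jg(z-x_j)$. As in [16], we write the interaction through this smoothed density:

$$V(X)=\lambda\int F(n_X)+\frac\lambda2\int G(n_X)\,\big(\mu*G(n_X)\big)-\frac\lambda2v(0)N.\tag{2}$$

Here $F(n)=n^2/2$ and $G(n)=n$ for $n\le M$, while $F'$ and $G$ saturate for $n\gg M$. Their precise form is given in Sect. 7.2. Thus

$$V=\lambda\sum_{i<j}v(x_i-x_j)\quad\text{whenever }\max n_X\le M.$$

The Hamiltonian is

$$H=\mathcal T+V,\qquad \mathcal T=\sum_jT_j,\qquad T=-\Delta+\varepsilon(1-J*),\tag{3}$$

where $J\propto(1+|x|^2)^{-3}$ is a probability density. The one-particle spectrum is gapless and quadratic at small momenta, and it differs from $k^2$ by at most $2\varepsilon$.

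The domain $\Lambda$ is either a cubic torus of large side $L$, on which $g,\mu,J$ are periodized, or a ball (a disk for $d=2$) outside which the WF vanishes. The semigroup $e^{-tH}$ improves positivity, so the GS is nodeless and non-degenerate. We denote its energy by $E_0$.

**Theorem.** *There are $M_0,c>0$, depending only on $v$, with the following property. Let*

$$M\ge M_0,\qquad 0<\varepsilon\le1,\qquad 0<\lambda M\ln(2/\varepsilon)\le c.\tag{4}$$

*Then, for every density $\rho>0$ and all $0<k_0<k_1$, the GS satisfies*

$$\Big\langle\max_{k_0\le|k|\le k_1}\Big|\frac1N\sum_{j=1}^Ne^{-ikx_j}\Big|^2\Big\rangle\to0\qquad(N\to\infty,\ N/|\Lambda|\to\rho).\tag{5}$$

*On the torus $k$ runs over $(2\pi/L)\mathbb Z^d$, and (5) also holds for all states of energy $E_0+o(N)$.*

In particular, the structure factor is $o(N)$ uniformly in this range of $k$. Since the maximum in (5) is taken before the average, crystals of random position, orientation or period are excluded too. The parameters $\lambda,M,\varepsilon$ are independent of $N$ and $\rho$. For small $\lambda$ one may take $M=\lambda^{-1/2}$ and $\varepsilon=2e^{-c/\sqrt\lambda}$.

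### 2.2. Admissible interactions

We work on the torus. For any continuous symmetric interaction $V$, define

$$W_X(x)=V(X,x)-V(X),\qquad v_X(x,y)=W_{X,y}(x)-W_X(x).$$

Let $B_p$ be the unit ball centred at $p$. For $\xi\in C_c^\infty(B_p)$ put $\|\xi\|_-=\|(1-\Delta)^{-2}\xi\|_{L^2(\mathbb R^d)}$. Define

$$\|W\|_p=\sup\Big|\int W\xi\Big|,\qquad \|A\|_{pq}=\sup\Big|\iint A(x,y)\xi(x)\xi'(y)\Big|,$$

where $\xi\in C_c^\infty(B_p)$ and $\xi'\in C_c^\infty(B_q)$ have norm $\|\cdot\|_-$ at most 1. The first of these is the norm of $H^4(B_p)$.

Fix $0\le\chi\in C_c^\infty(B_0)$ with $\int\chi=1$, and write $\chi_p=\chi(\cdot-p)$ and $\chi^\ell=\ell^{-d}\chi(\cdot/\ell)$. Set $w_p=\lambda(1+n_X(p)/M)^{-3/2}$. We call an interaction *$K$-admissible* if, for all $X,p,q$ and smooth real $\xi$,

$$\begin{gathered}\|W_X\|_p\le K\lambda M,\qquad \|v_X\|_{pq}\le K\sqrt{w_pw_q}\,e^{-|p-q|/8},\\ \langle\xi,v_X\xi\rangle\ge K^{-1}\int w_p\|\chi_p\xi\|_-^2\,dp.\end{gathered}\tag{6}$$

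A *test observable* is a function

$$u(X)=\Theta\Big(\sum_jg_0(x_j),\sum_jh_1(x_j),\dots,\sum_jh_r(x_j)\Big),\qquad g_0=e^{-0.95\sqrt{1+|x|^2}},$$

with $\Theta,h_i$ real, smooth and compactly supported. Here and below, configurations on a torus are extended periodically.

**Lemma 1.** *(a) For $M\ge M_0$, the interaction (2) is $K$-admissible, with $K$ depending only on $v$.*

*(b) If $V'$ is $K'$-admissible and $u$ is a test observable, then $V'-\int\vartheta(z)u(X-z)\,dz$ is $2K'$-admissible for small $\|\vartheta\|_\infty$. The threshold depends only on $u,K',\lambda,M$.*

From now on $K$ is fixed. Write $a(h)=\int h\psi$ and $a^*(h)=\int h\psi^*$, where $\psi$ is the Bose field. Call a positive function $f$ *slow* if $|\partial^\alpha f|\le\eta f$ for $1\le|\alpha|\le4$. A *step* is an operator

$$e^{-\tau\mathcal T/2}e^{-\tau V'}e^{-\tau\mathcal T/2},\qquad 0<\tau\le1,$$

with any $4K$-admissible $V'$.

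**Lemma 2.** *One can choose $\eta,c>0$ so that the following holds under (4). Let $\Phi$ be obtained from a constant WF by finitely many steps, operators $a(h)$ with $h\ge0$, and operators $a^*(f)$ with slow $f$, possibly followed by $e^{-s\mathcal T}$. Then $|\nabla_j\Phi|\le\Phi$. Moreover, for every $X$, every $4K$-admissible $V'$ and $0<\tau\le1$, the kernel*

$$\Phi(x,y,X)\big(1-e^{-\tau v'_X(x,y)}\big)\tag{7}$$

*is positive semidefinite.*

### 2.3. Lorentzian states

We need the following facts from [11, Sect. 2].

* A homogeneous polynomial with nonnegative coefficients is Lorentzian if and only if its support is M-convex and each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue. M-convexity depends only on which coefficients are nonzero.
* The class is closed under limits, products, derivatives in nonnegative directions, and linear substitutions with nonnegative coefficients.
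* A Lorentzian polynomial is log-concave on the positive orthant.
* If $\sum_j\binom njc_jz_0^{n-j}z_1^j$ is Lorentzian, then the sequence $c_j$ is log-concave and has no internal zeros.

Consider a gauge-invariant state $\omega$, on a torus or on $\mathbb R^d$, with bounded density matrices

$$\gamma_n(\mathbf x;\mathbf y)=\omega\big(\psi^*(x_1)\cdots\psi^*(x_n)\psi(y_n)\cdots\psi(y_1)\big).$$

We call $\omega$ *Lorentzian* if it has two properties. First, $\gamma_n\ge0$ and $|\nabla\gamma_n|\le\gamma_n$ in each argument. Second, the polynomial

$$P(z_0,\dots,z_r)=\omega\Big(\prod_{i=1}^n\big(c_iz_0+a^*(f_i)\big)\,\exp a\Big(\sum_{j=1}^rz_jh_j\Big)\Big)\tag{8}$$

is Lorentzian for all $c_i\ge0$, integrable slow $f_i$ and integrable $h_j\ge0$. Gauge invariance makes $P$ homogeneous of degree $n$.

**Proposition 1.** *Let $H',H''$ have $4K$-admissible interactions, and let $\Psi$ be the GS of $H'$ on the torus. Then $\Psi$ and $e^{-H''}\Psi$ define Lorentzian states.*

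*Proof.* The GS is the normalized limit of $e^{-tH'}1$. By the Trotter formula, it suffices to treat $\Phi=\mathcal S1$, where $\mathcal S$ is a product of steps. The gradient bound follows from Lemma 2.

Represent an $n$-particle WF by the polynomial $(n!)^{-1/2}\int\Phi\prod_jz(x_j)$. Then $a(h)$ differentiates along $h$, and $a^*(f)$ multiplies by $\int fz$. Up to normalization,

$$P=\Big\langle1,\ \mathcal S^*\prod_i\big(c_iz_0+a^*(f_i)\big)\,e^{a(\sum_jz_jh_j)}\,\mathcal S\,1\Big\rangle.$$

Read this expression from right to left. At each stage we have a homogeneous polynomial in $z(\cdot),z_0,\dots,z_r$. Its coefficients form a continuous symmetric function, whose arguments range over the torus and $r+1$ extra points. We claim that the restriction of this function to any finite set of points defines a Lorentzian polynomial.

The initial polynomial is a power of a linear form. The free evolution and the shift $z\mapsto z+\sum_jz_jh_j$ are nonnegative substitutions; they preserve the claim, as one sees by approximating the integrals with finite sums. Each creation factor is a nonnegative linear form.

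The factor $e^{-\tau V'}$ does not change the support. Fix all arguments but two, and let $A$ be the resulting matrix. Let $X$ consist of the fixed arguments that lie in the torus. After multiplication by $e^{-\tau V'}$, the matrix is congruent, through a positive diagonal matrix, to $A-A'$. Here $A'$ has the form (7) on the torus points and vanishes elsewhere. By Lemma 2, $A'$ is positive semidefinite. Subtracting it cannot increase the number of positive eigenvalues.

The final scalar product differentiates $N$ times along the constant function and sets $z(\cdot)=0$. Hence $P$ is Lorentzian. ∎

We record two consequences of (8). First, take $c_i=0$ and differentiate $n-2$ times along $\phi\ge0$. The bilinear form

$$Z(h,h')=\omega\Big(\prod_{i=1}^na^*(f_i)\,a(\phi)^{n-2}a(h)a(h')\Big)$$

then has at most one positive direction. The reverse Cauchy inequality, applied to the real and imaginary parts of $h$, gives

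$$Z(\phi,\phi)\,Z(h,\bar h)\le|Z(\phi,h)|^2.\tag{9}$$

Second, take $c_i=1$ and $f_i=h_1=f$. The sequence $\omega(a^*(f)^ja(f)^j)/j!$ is log-concave, so its $j$-th term is at most $\omega(a^*(f)a(f))^j$. Suppose that $\gamma_1\le D$. By the gradient bound, the $j$-th factorial moment of the particle number in any unit ball is at most $(CD)^jj!$. The gradient bound and the Cauchy and Hölder inequalities now give

$$\gamma_n\le C_D^{\,n}\,n!.\tag{10}$$

By the Arzelà–Ascoli theorem, *Lorentzian states with $\gamma_1\le D$ have convergent subsequences, also as $L\to\infty$, and the limits are Lorentzian.* By (10), the diagonals of the $\gamma_n$ determine a unique probability law of the configuration $X$. We call it the law of the state.

## 3. Infinite system of spinless bosons

**Proposition 2.** *Let $\nu$ be the law of a translation-invariant Lorentzian state on $\mathbb R^d$. If $\nu$ is ergodic, then for each $k\ne0$*

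$$\sum_j\chi^\ell(x_j)e^{-ikx_j}\to0\quad\text{in }L^2(\nu)\quad\text{as }\ell\to\infty.\tag{11}$$

A periodic crystal averaged over its translations is ergodic, so the hypothesis does not exclude it in advance.

*Proof.* Take $f(x)=\prod_{i=1}^d\operatorname{sech}(\kappa x^i)$, with $\kappa$ so small that $f$ is slow. Let $\phi_R$ be $f(\cdot/R)$ normalized to unit integral, and put $\alpha_R=a(\phi_R)$. Write $\gamma_1(x;y)=\int e^{ip(y-x)}d\sigma(p)$. The condensate density is

$$\rho_0=\sigma(\{0\})=\inf_R\omega(\alpha_R^*\alpha_R).$$

It is upper semicontinuous in $\omega$. Among the translation-invariant Lorentzian states with law $\nu$, choose $\omega$ with the largest $\rho_0$. We allow $\rho_0=0$.

*(i) The condensate density does not fluctuate.* We have

$$\omega\big((\alpha_R-\alpha_{R'})^*(\alpha_R-\alpha_{R'})\big)=\int|\hat\phi_R-\hat\phi_{R'}|^2d\sigma\to0\qquad(R,R'\to\infty).$$

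Commutators involving $\alpha_R$ also tend to zero, and all moments are bounded by (10). By the Cauchy inequality, expectations of polynomials in $\alpha_R,\alpha_R^*$, the fields and the smeared densities therefore converge. In the limit, $\alpha$ is translation invariant and commutes with everything.

Suppose $\rho_0>0$, and put $\omega_1(Q)=\omega(\alpha^*Q\alpha)/\rho_0$. This state is Lorentzian. Indeed, inserting $\alpha_R^*$ and $\alpha_R$ in (8) amounts to one more creation factor and one derivative.

Let $Q$ be a polynomial in smeared densities. Its spatial averages converge to $\nu(Q)$ in $L^2(\nu)$. Translation invariance and the Cauchy inequality give $\omega_1(Q)=\nu(Q)$, so $\omega_1$ has law $\nu$. By the choice of $\omega$, we get $\omega((\alpha^*\alpha)^2)\le\rho_0^2$. Hence $\alpha^*\alpha=\rho_0$ in all expectations.

We can therefore define a translation-invariant state $\omega'$ by replacing each $a(h)$ with $\alpha^*a(h)/\sqrt{\rho_0}$, and likewise for adjoints. It agrees with $\omega$ on gauge-invariant operators, and $\omega'(a(h))=\sqrt{\rho_0}\int h$. If $\rho_0=0$, set $\omega'=\omega$.

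*(ii) The measure $\sigma$ has no atom at any $p\ne0$.* Since $\gamma_1\ge0$, we have $\sigma(\{p\})\le\rho_0$. This settles the case $\rho_0=0$.

For $\rho_0>0$, let $\mathbb E$ refer to the probability density proportional to $\gamma_n(\mathbf x;\mathbf y)\prod_i\phi_R(x_i)\phi_R(y_i)$. It is symmetric in the $x_i$, in the $y_i$, and under $\mathbf x\leftrightarrow\mathbf y$. The Cauchy inequality and (9) give

$$\big|\mathbb E\,e^{ip(y_1-x_1)}\big|\le\mathbb E\Big|\frac1n\sum_ie^{ipy_i}\Big|^2\le\frac1n+\big|\mathbb E\,e^{ipy_1}\big|^2.$$

As $R\to\infty$, the left side tends to $\sigma(\{p\})/\rho_0$ by (i). The last term tends to zero by translation invariance. Since $n$ is arbitrary, $\sigma(\{p\})=0$.

Let $\mathsf c$ be a field operator minus its mean in $\omega'$, and let a subscript $x$ denote translation. The spectral measure of $\mathsf c$ has no atoms. By Wiener's lemma,

$$\sup_{\omega'(QQ^*)\le1}\int\phi_R(x)|\omega'(Q\mathsf c_x)|^2dx\le\Big(\iint\phi_R(x)\phi_R(y)|\omega'(\mathsf c_x^*\mathsf c_y)|^2\Big)^{1/2}\to0.\tag{12}$$

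The inequality here is the bound of an operator norm by the Hilbert–Schmidt norm.

*(iii) A covariance inequality.* Put $s=1+a^*(f)$ if $\rho_0=0$, and $s=a^*(f)/(\sqrt{\rho_0}\int f)$ otherwise. In both cases $\omega'(s)=1$. For $\Pi=s_{x_1}\cdots s_{x_n}$ and any complex test function $h$,

$$\omega'(\Pi)\,\omega'\big(\Pi\,a(h)a(\bar h)\big)\le|\omega'(\Pi\,a(h))|^2.\tag{13}$$

For $\rho_0>0$ this is the limit of (9) with $\phi=\phi_R$. For $\rho_0=0$ it is the log-concavity of (8) at $z_0=1$, $z_1=\dots=z_r=0$. The inequality is unchanged when conjugate constants are subtracted from $a(h)$ and $a(\bar h)$.

Fix a Schwartz function $h$. Let $b$ and $\bar b$ be $a(h)$ and $a(\bar h)$ minus their means. Apply (13) to $\sum_{l=1}^ne^{-ikx_l}b_{x_l}$, and average over independent points $x_1,\dots,x_n$ with density $\phi_R$.

As $R\to\infty$, operators attached to different points commute. By (12), each $s_{x_i}$ not accompanied by $b_{x_i}$ or $\bar b_{x_i}$ can be replaced by 1. The errors are bounded and tend to zero in probability. We obtain

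$$n(n-1)I+n\,\omega'(sb\bar b)\le n\,|\omega'(sb)|^2,$$

where

$$I=\lim_{R\to\infty}\iint\phi_R(x)\phi_R(y)e^{-ik(x-y)}\,\omega'\big((sb)_x(s\bar b)_y\big).$$

This limit exists by the spectral theorem for translations. Letting $n\to\infty$ gives $I\le0$.

*(iv) Passage to the density.* The operator $sb$ is a positive multiple of $a^*(f)a(h)$ plus a term linear in the field. By (ii), the linear term does not contribute to $I$. Put

$$q(r)=\int e^{iky}f(y)h(y+r)\,dy.$$

Normal ordering and a change of variables turn $I\le0$ into

$$\lim_{R\to\infty}\iint\phi_R(x)\phi_R(y)e^{-ik(x-y)}\iint q(r)\overline{q(r')}\,\gamma_2(x,y;x+r,y+r')\le0.$$

We have $\hat q(p)=\hat h(p)\hat f(p+k)$, and $\hat f$ is a product of hyperbolic secants. Thus a Schwartz function $h$ can be chosen so that $q$ is any normalized Gaussian. Since $\gamma_2$ is uniformly Lipschitz, we may shrink $q$ to a delta function. The left side becomes the mass at $k$ of the spectral measure of the density. This mass is therefore zero, which is (11). ∎

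## 4. Periodic system of spinless bosons

Let $\mathcal K=\{k_0\le|k|\le k_1\}$, and define the local order parameter

$$\beta_\ell(X)=\max_{k\in\mathcal K}\Big|\sum_j\chi^\ell(x_j)e^{-ikx_j}\Big|.$$

The triangle inequality gives

$$\max_k\Big|\sum_{j=1}^Ne^{-ikx_j}\Big|\le\int\beta_\ell(X-z)\,dz,\tag{14}$$

where $k$ runs over the set in (5). It also gives

$$\beta_{\ell'}(X)\le\int\chi^{\ell'}(z)\beta_\ell(X-z)\,dz+\sum_j|\chi^{\ell'}-\chi^{\ell'}*\chi^\ell|(x_j).\tag{15}$$

For a translation-invariant law of density $\rho$, the last sum has mean at most $C\rho\ell/\ell'$.

**Proposition 3.** *Consider GSs on growing tori with $N/L^d\to\rho$. Let the interactions be translation invariant and $2K$-admissible; they may vary with $L$. Then every limit law $\nu$ satisfies $\nu(\beta_\ell)\to0$.*

*Proof.* Let $\mathcal N$ be the set of laws of translation-invariant Lorentzian states. By Sect. 2.3, it is closed under weak limits at bounded density. We first show that it contains almost every ergodic component of $\nu$.

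Let $\Psi$ be one of the GSs, and let $\tilde H\ge0$ be its Hamiltonian minus the GS energy. For a test observable $u$ put

$$Y=\int\chi^R(z)u(X-z)\,dz,\qquad \Phi=e^{-(\tilde H-Y)}\Psi.$$

For large $R$, the state $\Phi$ is Lorentzian by Lemma 1(b) and Proposition 1. Pointwise, $\Phi/\Psi$ lies between $e^{-\|u\|_\infty}$ and $e^{\|u\|_\infty}$.

For a real symmetric function $Q$,

$$\langle Q\Psi,\tilde HQ\Psi\rangle=\sum_j\int|\nabla_jQ|^2\Psi^2+\frac{\varepsilon N}2\int J(x-y)\,[Q(x,X)-Q(y,X)]^2\,\Psi(x,X)\Psi(y,X).$$

The change of $Y$ on adding a particle at $x$, and its gradient, are bounded by $C(\chi^R*g_0)(x)$. Hence $\|\tilde H^{1/2}e^{tY}\Psi\|^2\le CR^{-d}$ for $0\le t\le1$. Also $\|e^{-t(\tilde H-Y)}\tilde H^{1/2}\|\le Ct^{-1/2}$. Duhamel's formula gives, uniformly in $L$,

$$\|\Phi-e^Y\Psi\|\le\int_0^1\big\|e^{-t(\tilde H-Y)}\tilde He^{(1-t)Y}\Psi\big\|\,dt\le CR^{-d/2}.$$

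A fixed translation changes $Y$ by $O(1/R)$. Let $L\to\infty$ and then $R\to\infty$ along subsequences. We obtain a translation-invariant Lorentzian state. By the ergodic theorem its law is proportional to $e^{2\bar u}\nu$, where $\bar u$ is the conditional expectation of $u$ given the translation-invariant events.

Let $\mathcal E$ be an invariant event with $\nu(\mathcal E)>0$. Approximate $t1_{\mathcal E}$ boundedly and almost surely by test observables, and then let $t\to\infty$. This gives $\nu(\cdot\,|\,\mathcal E)\in\mathcal N$. Now take for $\mathcal E$ the event that the ergodic component and its density lie in shrinking neighbourhoods of $\nu'$ and of the density of $\nu'$. These events have positive probability for almost every component $\nu'$. Thus $\nu'\in\mathcal N$.

Proposition 2 applies to $\nu'$. To make it uniform in $k$, fix $\delta>0$. Each $k\in\mathcal K$ has a neighbourhood and a scale $\ell$ such that $\nu'(\beta_\ell)<\delta$ when $\mathcal K$ is replaced by that neighbourhood. For this neighbourhood, the right side of (15) converges in $L^1(\nu')$ to a constant below $\delta$. A finite cover of $\mathcal K$ gives $\limsup\nu'(\beta_{\ell'})\le\delta$.

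Thus $\nu'(\beta_\ell)\to0$. Since $\nu'(\beta_\ell)$ is at most the density of $\nu'$, dominated convergence completes the proof. ∎

We now pass to all states of low energy.

**Proposition 4.** *Consider states on growing tori, possibly mixed, with $N/L^d\to\rho$ and $\langle H\rangle\le E_0+o(N)$. There is no $b_0>0$ such that*

$$\liminf_{L\to\infty}L^{-d}\int\langle\beta_\ell(X-z)\rangle\,dz\ge b_0\quad\text{for all }\ell.$$

*Proof.* Suppose there is. We may average the states over translations. Put $\varrho_\ell=\sum_j\chi^\ell(x_j)$. Then $\varrho_\ell\ge\beta_\ell$, and $\langle\varrho_\ell\rangle=N/L^d$.

Let $\zeta\in[0,1]$ be a smooth compactly supported function of $\sum_jg_0(x_j)$, equal to 1 when this sum is at most $D$. By the Stone–Weierstrass theorem, there is a test observable $u$ with

$$|u-\zeta(\beta_\ell-\varrho_\ell)|\le b_0/8.$$

In the given states, $\langle u\rangle\ge7b_0/8-\rho-o(1)$.

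Choose a constant $\vartheta>0$ so small that $V-\vartheta\int u(X-z)\,dz$ is $2K$-admissible. By the variational principle, its GS obeys the same lower bound on $\langle u\rangle$. In this GS, (10) gives $\langle(1-\zeta)\varrho_\ell\rangle\le C/D$, with $C$ independent of $u$ and $\ell$. If $D$ was chosen large enough, this GS has $\langle\beta_\ell\rangle\ge b_0/2$ for large $L$.

Pick one such GS for each integer $\ell$, with $L\to\infty$. By (15), a limit law of this sequence has $\nu(\beta_\ell)\ge b_0/2$ for every fixed $\ell$. This contradicts Proposition 3. ∎

If (5) failed along a subsequence, (14) would supply such a $b_0$. *This proves the Theorem for periodic BCs.*

## 5. Ball-shaped 3D and circular 2D systems of spinless bosons

Place the ball of radius $R$ in a torus of side $L=4R$. For particles in the ball, periodization of $g$ and $J$ changes the energy by $o(N)$. Let $eL^d$ be the GS energy of $N'=\lfloor\rho L^d\rfloor$ particles on this torus.

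By (6), adding or removing one particle changes $V$ by a bounded amount. Summing second differences also gives

$$|V(X\cup X')-V(X)-V(X')|\le C\sum_{x\in X,\ x'\in X'}e^{-|x-x'|/8}.\tag{16}$$

Divide the torus into equal cubes of side $r\approx\sqrt L$. In one cube take a smooth cutoff $0\le\vartheta\le1$ that equals 1 outside a boundary layer of width $\sqrt r$ and has $|\nabla\vartheta|\le Cr^{-1/2}$. Localize the periodic GS with this cutoff [17]. The result is a mixed state in the cube, with density matrices $\gamma_n\prod_i\vartheta(x_i)\vartheta(y_i)$. Its law is obtained by keeping each particle with probability $\vartheta^2$.

Its mean particle number is $\rho r^d+o(r^d)$, and its energy is $er^d+o(r^d)$. For the kinetic energy this follows directly from the form of its one-particle density matrix. For the potential energy, compare $V(X)$ with the sum over all localized cubes, using (16) and the bound (10) on $\gamma_2$.

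Let $\mathcal D$ be either the ball or the complement of the concentric ball of radius $R+r$. Put independent copies of the localized state in all cubes inside $\mathcal D$ except one. By (16), the energy is $e|\mathcal D|+o(L^d)$. The variance of the particle number is $O(r^dL^d)=o(L^{2d})$.

We can therefore reach any prescribed particle number $\rho|\mathcal D|+o(L^d)$ at an energy cost $o(L^d)$. Excess particles are traced out, and missing ones are put into one orbital in the empty cube.

It follows that the GS energy of the ball is at most $e|\Lambda|+o(L^d)$. Combine this GS with the exterior state containing $N'-N$ particles. The resulting state on the torus has energy at most $eL^d+o(L^d)$, so Proposition 4 applies to it. The ball occupies a fixed fraction of the torus. A failure of (5) in the ball would thus, by (14), contradict Proposition 4. *This proves the Theorem for zero BCs.*

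## 6. Conclusions

Symmetry and the absence of nodes leave the nature of the GS undecided [1]. For the Hamiltonians (3), the Lorentzian property decides it: *under (4), the GS has no crystalline order at any density, whether visible or hidden.* The argument does not assume Bose condensation, so it excludes both insulating crystals and supersolids. For periodic BCs it uses only translation invariance and (6). The conclusion is therefore stable under the small many-body perturbations of Lemma 1(b), and no fine tuning is involved.

The result has limitations. We obtain no rate in (5), and we do not treat wave vectors that tend to zero with the system size. Both cutoffs are needed in Lemma 2. A finite $M$ bounds the potential that the other particles exert on a given pair. A positive $\varepsilon$ prevents this time-dependent potential from building up large logarithmic gradients, an effect known for the Hamilton–Jacobi equation [18]. The case $M=\infty$, $\varepsilon=0$ remains open.

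## 7. Appendix. Proofs of the two lemmas

### 7.1. Proof of Lemma 2

*The norm.* The quantity $\|A\|_{pq}$ is the norm of $A$ as an operator from the dual of $H^4(B_q)$ to $H^4(B_p)$. By Sobolev embedding, it controls $A$ and its first derivatives on $B_p\times B_q$. It also satisfies

$$\|AA'\|_{pq}\le C\|A\|_{pq}\|A'\|_{pq}\tag{17}$$

for the pointwise product. Indeed, restriction to the diagonal is a bounded map $\iota:H^4\otimes H^4\to H^4$, because

$$\int(1+k'^2)^{-4}\big(1+(k-k')^2\big)^{-4}dk'\le C(1+k^2)^{-4}.$$

The same holds on a ball by extension, and $AA'$ is the kernel of $\iota(A\otimes A')\iota^*$.

Call a kernel $A\ge0$ *$\delta$-flat* if

$$\|A-A(p,q)\|_{pq}\le\delta A(p,q)\quad\text{for all }p,q.$$

This property is preserved by positive mixtures and by convolution with a positive measure in either variable. It implies $|\nabla A|\le C\delta A$. A product of two slow functions is $C\eta$-flat.

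*The free propagator.* We claim that the kernel of $e^{-tT}$ is slow for $t\ge t_0=C_\eta\ln(2/\varepsilon)$, where $C_\eta$ is large. On $\mathbb R^d$ this kernel is $p_t*\pi_t$, where $p_t$ is the heat kernel and

$$\pi_t=e^{-\varepsilon t}\sum_{n\ge0}\frac{(\varepsilon t)^n}{n!}J^{*n}.$$

For $1\le|\alpha|\le4$ we have $|\partial^\alpha p_t|\le C(t^{-1/2}+|x|/t)^{|\alpha|}p_t$. Split the space according to whether $|x|/t$ is below a small constant. For large $t$ this gives

$$|\partial^\alpha p_t|\le\tfrac12\eta\,p_t+Ce^{-c_\eta t}p_{2t}.$$

Next, $p_{2t}\le Ct^3(t+|x|^2)^{-3}\le C't^3\,p_t*J$. Since $J*J\le CJ$, we also have $J*\pi_t\le C\varepsilon^{-1}\pi_t$ for $t\ge1$. Therefore

$$|\partial^\alpha(p_t*\pi_t)|\le\big(\tfrac12\eta+Ct^3e^{-c_\eta t}/\varepsilon\big)\,p_t*\pi_t.$$

This proves the claim, and periodization preserves it.

*Flatness of $\Phi$.* Write out all the integral kernels in $\Phi(x,y,X)$. Follow the two particles that end at $x$ and $y$, and fix the histories of all the others. Then $\Phi(\cdot,\cdot,X)$ is a positive mixture of two-particle amplitudes $A$.

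Each amplitude starts as a product of two slow functions and evolves by free propagation and factors $e^{-\tau U}$. Here $U=W'_{X'}(x)+W'_{X'}(y)+v'_{X'}(x,y)$, and $X'$ is the current configuration of the other particles. A particle that has not yet been created keeps its function $f$ and does not appear in $U$. By (6), $\|U\|_{pq}\le C\lambda M$.

We prove by induction on the steps that $A$ is $\delta$-flat, for any prescribed small $\delta$. Let $A_0$ be the amplitude at the last step boundary at least $t_0$ earlier, or the initial amplitude if there is none. Let $\mathcal P$ be the free evolution since then. In each variable, either the propagation has lasted at least $t_0$, or $A_0$ contains a slow initial function as a factor. Thus $\mathcal PA_0$ is a mixture of products of slow functions, and it is $C\eta$-flat.

By telescoping,

$$A=\mathcal PA_0+\sum_i\mathcal P_i\big[(e^{-\tau_iU_i}-1)A_i\big].$$

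Here $A_i$ is the amplitude just before the $i$-th potential factor, and $\mathcal P_i$ is the subsequent free evolution. Each $A_i$ is $\delta$-flat by induction. Moreover, $\sum_i\tau_i\le t_0+1$, and $\mathcal P_iA_i\le e^{C\lambda Mt_0}\mathcal PA_0$ pointwise. By (17), the sum has norm $\|\cdot\|_{pq}$ at most $C\lambda Mt_0\,(\mathcal PA_0)(p,q)$.

Hence $A$ is $C(\eta+\lambda Mt_0)$-flat. Choosing first $\eta$ and then $c$ small closes the induction. In particular, $|\nabla_j\Phi|\le\Phi$. For a one-particle WF, use the same argument with a kernel independent of $y$.

*Positivity of (7).* The kernel (7) equals $\int_0^\tau v'_X\,\Phi\,e^{-tv'_X}\,dt$. For small $c$, the kernel $A=\Phi e^{-tv'_X}$ is $2\delta$-flat. It suffices to show that the pointwise product $v'_XA$ is positive semidefinite. We may assume $A\ne0$, so that $A>0$.

Define $\mathsf m(x)=\exp\big(\frac12\int\chi(x-z)\ln A(z,z)\,dz\big)$ and write

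$$A(x,y)=\mathsf m(x)\mathsf m(y)\big(1+A'(x,y)\big).$$

The derivatives of $\ln\mathsf m$ of orders 1 to 4 are $O(\delta)$. Also,

$$\Big|\ln\frac{A(p,q)}{\mathsf m(p)\mathsf m(q)}\Big|\le C\delta(1+|p-q|).$$

Hence $\|A'\|_{pq}\le C\delta e^{|p-q|/16}$ for small $\delta$. Absorb $\mathsf m$ into the test function $\xi$, and write $\xi=\int\chi_p\xi\,dp$. By (6) and (17),

$$|\langle\xi,(v'_XA')\xi\rangle|\le C\delta\iint\sqrt{w_pw_q}\,e^{-|p-q|/16}\|\chi_p\xi\|_-\|\chi_q\xi\|_-\,dp\,dq\le C'\delta\int w_p\|\chi_p\xi\|_-^2\,dp.$$

For $\delta$ small in terms of $K$, this is at most $\langle\xi,v'_X\xi\rangle$. ∎

### 7.2. Proof of Lemma 1

*The cutoffs.* By (1), $1+\hat\mu\ge c_0$ for some $c_0\in(0,1]$. Set $F(n)=M^2F_1(n/M)$ and $G(n)=MG_1(n/M)$, where the smooth functions $F_1,G_1$ are fixed as follows.

* $G_1(s)=s$ for $s\le1$, with $0\le G_1'\le1$ and $|sG_1''|\le\theta$ everywhere, and $G_1'=0$ for $s\ge s_*$. The small constant $\theta$ is chosen below. Such a function exists when $s_*$ is large.
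* $F_1(s)=s^2/2$ for $s\le s_*$, with $F_1''>0$ everywhere and $F_1''=s^{-3/2}$ for large $s$.

The explicit form of $g$ gives $|\nabla g|\le g\le C(1+|x|)e^{-|x|}$ and

$$|\partial^\alpha g|\le C(1+|x|^{1-d})^{(|\alpha|-1)/2}g,\qquad1\le|\alpha|\le3.\tag{18}$$

Consequently $|\nabla n_X|\le n_X$ and $|\nabla\ln\sqrt w|\le3/4$.

*The main term.* Omitting the term linear in $N$, write (2) as $\mathcal V[n_X]$. With $g_x=g(\cdot-x)$,

$$v_X(x,y)=\int_0^1\!\!\int_0^1\mathcal V''[n_X+tg_x+t'g_y](g_x,g_y)\,dt\,dt'.\tag{19}$$

Let $v^0_X(x,y)=\mathcal V''[n_X](g_x,g_y)$ and $\tilde\xi=g*\xi$. With $F$, $G$ and their derivatives evaluated at $n_X$,

$$\langle\xi,v_X^0\xi\rangle=\lambda\int\big(F''+G''\,(\mu*G)\big)\tilde\xi^2+\lambda\langle G'\tilde\xi,\mu*(G'\tilde\xi)\rangle.$$

Since $|\mu*G|\le Cn_X$, a small $\theta$ ensures $|G''(\mu*G)|\le c_0F''/2$. Since $G'^2\le F''$, the last term is at least $-\lambda(1-c_0)\int F''\tilde\xi^2$. Thus, for some $c_1>0$,

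$$\langle\xi,v_X^0\xi\rangle\ge c_1\int w\,\tilde\xi^2.\tag{20}$$

*Upper bounds.* By (19), $v_X$ is a sum of integrals of expressions

$$w_z\,\Theta\big(g(z-x),g(z+r-x);\,g(z-y),g(z+r-y)\big).$$

The integration is over $z$ and over a finite measure in $r$ with compact support. The function $\Theta$ depends on $X,z,r$, but its derivatives up to order 8 are uniformly bounded. It vanishes when either pair of arguments vanishes. The difference $v_X-v_X^0$ has the same form, with bounds smaller by a factor $C/M$.

Apply $(1-\Delta)^2$ in $x$. The only fourth derivatives of $g$ occur in the combination $\Delta^2g=\delta_0+2\Delta g-g$, where $\delta_0$ is the Dirac mass. By (18), the result is bounded by a constant times the translates to $z$ and $z+r$ of the measure

$$\delta_0+(1+|x|^{1-d})g(x)\,dx.$$

This measure integrates $e^{7|x|/8}$. Do the same in $y$, and use $\xi=(1-\Delta)^2\tilde\xi$. For any weight $\varpi>0$ with $|\nabla\ln\varpi|\le1/8$, the Cauchy and Young inequalities give

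$$|\langle\xi,v_X\xi'\rangle|\le C\,\|\varpi\sqrt w\,\tilde\xi\|_2\,\|\varpi^{-1}\sqrt w\,\tilde\xi'\|_2.\tag{21}$$

For $v_X-v_X^0$ the constant is $C/M$.

Take $\varpi=1$ and $M$ large. Then (20) holds for $v_X$ with $c_1/2$. Since $\|\chi_p\xi\|_-\le C\|\tilde\xi\|_{L^2(B_p)}$, the third bound in (6) follows.

If $\xi$ is supported in $B_p$, then $\|e^{7|\cdot-p|/8}\tilde\xi\|_2\le C\|\xi\|_-$. Hence (21) with $\varpi=e^{|\cdot-p|/8}$ gives the second bound in (6).

Finally, $F'$ and $G$ are $O(M)$. The same differentiation in one variable gives $|W_X|+|(1-\Delta)^2W_X|\le C\lambda M$. Interior elliptic regularity yields the first bound in (6). This proves (a).

*Perturbations.* The first and second differences of a test observable, with all required derivatives, are bounded by $Cg_0(x)$ and $Cg_0(x)g_0(y)$. They vanish unless $\sum_jg_0(x_j)\le C$. In that case $n_X(0)\le C$, so $w_p\ge C^{-1}e^{-3|p|/2}$, with constants now depending on $u,\lambda,M$.

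The norm $\|\cdot\|_{pq}$ of the second difference is therefore at most $C\sqrt{w_pw_q}\,e^{-(|p|+|q|)/5}$. Translation by $z$ and integration against $\vartheta$ give the bound

$$C\|\vartheta\|_\infty\sqrt{w_pw_q}\,e^{-|p-q|/8}.$$

As at the end of Sect. 7.1, the corresponding quadratic form is at most $C\|\vartheta\|_\infty\int w_p\|\chi_p\xi\|_-^2\,dp$ in absolute value. The first difference has norm at most $C\|\vartheta\|_\infty$. This proves (b). ∎

## References

1. M. D. Tomchenko, *Symmetry properties of the ground state of the system of interacting spinless bosons*, arXiv preprint (December 2021).
2. E. H. Lieb, W. Liniger, *Phys. Rev.* **130**, 1605 (1963).
3. L. Pitaevskii, S. Stringari, *J. Low Temp. Phys.* **85**, 377 (1991).
4. N. D. Mermin, *Phys. Rev.* **176**, 250 (1968).
5. J. Ginibre, *J. Math. Phys.* **6**, 238 and 252 (1965).
6. M. Lewin, P. T. Nam, *Probab. Math. Phys.* **6**, 647 (2025).
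7. S. Fournais, J. P. Solovej, *Ann. Math.* **192**, 893 (2020).
8. OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Quantum depletion for fixed bounded repulsive potentials*, preprints, github.com/openai/math (2026).
9. C. L. Kane, S. Kivelson, D.-H. Lee, S.-C. Zhang, *Phys. Rev. B* **43**, 3255 (1991).
10. Yu. Kondratiev, T. Kuna, N. Ohlerich, *Electron. J. Probab.* **18** (2013); arXiv:1103.5079.
11. P. Brändén, J. Huh, *Ann. Math.* **192**, 821 (2020); arXiv:1902.03719.
12. M. Suzuki, M. E. Fisher, *J. Math. Phys.* **12**, 235 (1971).
13. J. Borcea, P. Brändén, T. M. Liggett, *J. Amer. Math. Soc.* **22**, 521 (2009).
14. B. Wong, S. Bravyi, D. Gosset, Y. Liu, arXiv:2602.03605; C. Rayudu, J. Takahashi, arXiv:2607.10765; D. Wei, arXiv:2609.26802.
15. R. B. Israel, *Convexity in the Theory of Lattice Gases*, Princeton University Press, Princeton (1979).
16. J. L. Lebowitz, A. Mazel, E. Presutti, *J. Stat. Phys.* **94**, 955 (1999).
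17. M. Lewin, *J. Funct. Anal.* **260**, 3535 (2011).
18. K. Khanin, D. Khmelev, A. Sobolevskii, *Contemp. Math.* **377**, 161 (2005).
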